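# Stable orbital integrals for classical Lie algebras and the subregular slice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main results of Cho, Kang and Lee on stable orbital integrals of the unit element: the closed formulas for $\mathfrak{gl}_2$, $\mathfrak{gl}_3$, $\mathfrak u_2$, and the lower bounds for $\mathfrak{gl}_n$, $\mathfrak u_n$, $\mathfrak{sp}_{2n}$. We sort matrices by their conjugacy class modulo $\pi$ and evaluate only two strata. The regular stratum is a count of cyclic vectors, and the subregular stratum is the surface $uv=-\chi(t)$. The proof works in every characteristic. It also sharpens the lower bounds, determines when they are attained, and corrects them in one case of low rank.

## 1. Introduction

The stable orbital integral of the unit element is the density, at a given polynomial, of the characteristic polynomial of a Haar distributed integral matrix. Cho, Kang and Lee [CKL] study it by stratifying matrices according to their image lattices, constructing smooth models of the strata, and counting points on these models.

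In this paper we recover their main results [CKL, Theorems 1.3, 1.4, 1.6, 1.10, 1.11], with the corrections explained in Section 1.3, from a different stratification. It requires no enumeration of lattices and no smoothening.

### 1.1. Background

Let $F$ be a non-Archimedean local field of any characteristic. We write $\mathfrak o$ for its ring of integers, $\mathfrak p=\pi\mathfrak o$ for the maximal ideal, and $\kappa$ for the residue field. Put
$$q=\#\kappa,\qquad r=q^{-1},\qquad \eta=1+r+r^2 .$$
Let $G$ be $\mathrm{GL}_n$, the unramified unitary group $\mathrm U_n$, or $\mathrm{Sp}_{2n}$ over $\mathfrak o$, and put $\nu(G)=\#G(\kappa)/q^{\dim G}$. Let $\gamma\in\mathfrak g(\mathfrak o)$ have separable characteristic polynomial $\chi$. We denote its stable orbital integral by $\mathcal{SO}_\gamma$ for the geometric measure and by $\mathcal{SO}_{\gamma,d\mu}$ for the quotient measure (Section 2).

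**Counting lattices.** Yun [Yun13] bounded orbital integrals for $\mathfrak{gl}_n$ by means of zeta functions of orders. Chen [Che] treated $\mathrm{GL}_2$ and $\mathrm{GL}_3$ by counting points on affine Springer fibers. For cubic orders, Lee [Lee] computed local zeta factors from the enumeration of overorders in [CHL]. Deng and Espinosa [DE] obtained from Hermite normal forms a recursion comparing $\mathbb Z_p[p\theta]$ with $\mathbb Z_p[\theta]$. Our recursion in Section 4 uses the same rescaling.

**Germs and slices.** Separating the regular and subregular contributions is the idea behind the germ computations of Repka [Rep] and Hales [Hal], which are the closest to our method. For $\mathrm{SL}_2$, the separation by reduction modulo $\pi$ appears in [Yun16, 3.7.6]. The slice we use is Arnold's normal form [Arn], and its equation is the type $A$ case of Brieskorn's theorem [Bri]. The point of this paper is that the slice is transversal over $\mathfrak o$ in every characteristic, so that it gives an exact volume for every $\chi$, not only a germ.

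### 1.2. Main results for $\mathfrak{gl}_n$

Let $F_\chi=F[x]/(\chi)$. Let $S=S(\gamma)$ be the colength of $\mathfrak o[x]/(\chi)$ in the maximal order of $F_\chi$.

**Theorem 1.1** (Section 4).

1. *For $\gamma\in\mathfrak{gl}_2(\mathfrak o)$,*
$$\mathcal{SO}_\gamma=\begin{cases}1+r-2r^{S+1}&\text{if $F_\chi$ is an unramified field;}\\ (1+r)(1-r^{S+1})&\text{if $F_\chi$ is a ramified field;}\\ 1+r&\text{if $F_\chi\cong F\times F$.}\end{cases}$$
2. *For $\gamma\in\mathfrak{gl}_3(\mathfrak o)$ with $\chi$ irreducible, one of the following cases occurs:*
$$\mathcal{SO}_\gamma=\begin{cases}(1+r)\eta-3\eta r^{j+1}+3r^{3j+3}&\text{if $F_\chi$ is unramified and $S=3j$;}\\ (1+r)\eta-(2+r)\eta r^{j+1}+\eta r^{3j+3}&\text{if $F_\chi$ is ramified and $S=3j$;}\\ (1+r)\eta-(1+2r)\eta r^{j+1}+\eta r^{3j+4}&\text{if $F_\chi$ is ramified and $S=3j+1$.}\end{cases}$$
3. *If $\chi=(x-a)\chi_{\gamma'}$ with $\gamma'\in\mathfrak{gl}_2(\mathfrak o)$, then $\mathcal{SO}_\gamma=\eta\cdot\mathcal{SO}_{\gamma'}$.*

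To state the lower bound, let $f\in\mathfrak o[x]$ be monic, separable and irreducible. Its reduction is the $m$-th power of an irreducible polynomial of some degree $l$. Let $K/F$ be unramified of degree $l$, and put $Q=q^l$. By Hensel's lemma, $f$ is the product of the Galois conjugates of an irreducible $f_K\in\mathfrak o_K[x]$ of degree $m$. The reductions of these conjugates are powers of distinct linear polynomials. Define
$$d=\max_{t\in\mathfrak o_K}\operatorname{ord}f_K(t)\ \text{ if } m\ge2,\qquad d=0\ \text{ if } m=1,$$
$$N(f)=\frac{Q}{Q-1}\Big(1+c\sum_{k=2}^{d}Q^{-\lceil k/m\rceil}\Big),\qquad c=\begin{cases}Q/(Q+1)&\text{if } m=2;\\ 1&\text{otherwise.}\end{cases}$$
We call $f$ *small* if $m\le2$, or $d\le1$, or $(m,d)=(3,2)$.

**Theorem 1.2** (Section 5). *Let $\gamma\in\mathfrak{gl}_n(\mathfrak o)$, and let $\chi=\prod_i f_i$ be the factorization into monic irreducible polynomials. Then*
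$$\mathcal{SO}_\gamma\ \ge\ \nu(\mathrm{GL}_n)\prod_iN(f_i),$$
*with equality if and only if every $f_i$ is small.*

### 1.3. Comparison with the bound of [CKL]

The integer $d$ is the invariant $\bar d$ of [CKL]; see Lemma 3.4. In our notation, [CKL, Theorem 1.6] asserts that $\mathcal{SO}_\gamma>\nu(\mathrm{GL}_n)\prod_iN'(f_i)$, where
$$N'(f)=\frac{Q}{Q-1}\Big(1+\sum_{k=2}^{d}Q^{-\lceil (k-1)/2\rceil}\Big).$$
For $m\ge3$ and $k\ge2$ we have $\lceil k/m\rceil\le\lceil (k-1)/2\rceil$. Hence $N(f)\ge N'(f)$ unless $m=2$ and $d\ge2$. So Theorem 1.2 contains that assertion, apart from two corrections which no proof can avoid.

1. **If $m=2$ and $d\ge2$, then $N'(f)$ is too large.** For $\chi=x^2-\pi^3$ with $\operatorname{char}F\ne2$, the integral is $(1-r^2)(1+r)$, also according to [CKL, Theorem 1.3]. The asserted bound is $(1-r^2)(1+2r)$. For such factors our $N(f)$ is the exact value.
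2. **The inequality is not always strict.** If every factor has $d\le1$ or $(m,d)=(3,2)$, then the two sides are equal.

For $m,d\ge4$ the gain is already in the second leading term. For example, $\chi=x^4-\pi^5$ gives the bracket $1+3q^{-1}+q^{-2}$. This rules out the expansion $1+2q^{-1}+O(q^{-2})$ as $q\to\infty$ proposed in [CKL, Conjecture 1.12].

### 1.4. Main results for $\mathfrak u_n$ and $\mathfrak{sp}_{2n}$

For $\mathrm U_n$, let $\tilde{\mathfrak o}$ be the ring of integers of the unramified quadratic extension of $F$, with conjugation $\sigma$. For $\mathrm{Sp}_{2n}$, let $\tilde{\mathfrak o}=\mathfrak o$ with $\sigma$ trivial on $\mathfrak o$. Extend $\sigma$ to $\tilde{\mathfrak o}[x]$ by $\sigma(x)=-x$, and put $f^*=(-1)^{\deg f}\sigma(f)$. Then
$$\chi=\chi_0\prod_if_if_i^*,$$
where the $f_i$ are monic irreducible over $\tilde{\mathfrak o}$ and $\chi_0$ is the product of the irreducible factors fixed by $*$. Let $R_0=\tilde{\mathfrak o}[x]/(\chi_0)$, and let $R_0^+$ be its subring of $\sigma$-invariants. For an $\mathfrak o$-order $B$, put
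$$\nu(B)=\#(B/\pi B)^\times/\#(B/\pi B).$$

**Theorem 1.3** (Section 6.1). *For $G=\mathrm U_n$ or $\mathrm{Sp}_{2n}$, with $N(f_i)$ computed over $\tilde{\mathfrak o}$,*
$$\mathcal{SO}_\gamma\ \ge\ \nu(G)\,\frac{\nu(R_0^+)}{\nu(R_0)}\prod_iN(f_i).$$
*Equality holds if and only if $R_0$ is a maximal order and every $f_i$ is small.*

If $G=\mathrm U_n$ and $\chi_0$ is irreducible, then $R_0^+$ and $R_0$ are local, with residue fields of orders $q^l$ and $q^{2l}$. The ratio is then $(1+q^{-l})^{-1}$. If $G=\mathrm{Sp}_{2n}$ and $\bar\chi=x^{2n}$, then the ratio is $1$. These two special cases give [CKL, Theorem 1.10], to which the same two corrections apply.

**Theorem 1.4** (Section 6.2). *Let $\gamma\in\mathfrak u_2(\mathfrak o)$, and suppose that the $\sigma$-invariants of $F\otimes\tilde{\mathfrak o}[x]/(\chi)$ form a field $F'$. Let $S$ be the $\tilde{\mathfrak o}$-colength of $\tilde{\mathfrak o}[x]/(\chi)$ in its maximal order. Then*
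$$(\mathcal{SO}_\gamma,\ \mathcal{SO}_{\gamma,d\mu})=\begin{cases}(1+r,\ q^S)&\text{if $F'/F$ is unramified;}\\[2pt] \big((1+r)(1-r^{S+1}),\ \frac{q^{S+1}-1}{q-1}\big)&\text{if $F'/F$ is ramified.}\end{cases}$$

### 1.5. Organization

Section 2 fixes the measures. Section 3 contains the reduction to irreducible polynomials and the volumes of the two strata. Sections 4–6 deduce the theorems.

## Notations

- A bar denotes reduction modulo $\pi$. For $\mathrm{GL}_n$ we put $\tilde{\mathfrak o}=\mathfrak o$.
- $L$ is the free $\tilde{\mathfrak o}$-module on which $G$ acts. For $\mathrm U_n$ and $\mathrm{Sp}_{2n}$ it carries a unimodular hermitian, respectively alternating, form $\langle\ ,\ \rangle$, and $\mathfrak g$ consists of the skew-adjoint endomorphisms.
- We use the following standard facts (cf. [Jac]). The group $G$ is smooth. Unimodular forms of the same rank are isometric, over $\tilde{\mathfrak o}$ and modulo $\pi^k$. The group $G(\mathfrak o)$ is transitive on isotropic direct summands of $L$ of a given rank.
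- $R=\tilde{\mathfrak o}[x]/(\chi)$, and $\mathcal O$ is its maximal order.
- For $\mathrm U_n$, fix a unit $\alpha\in\tilde{\mathfrak o}$ with $\sigma\alpha=-\alpha$, and put $y=\alpha x$ and $\psi(y)=\alpha^n\chi(x)$. For $\mathrm{Sp}_{2n}$, put $y=x^2$ and $\psi(y)=\chi(x)$. In both cases $\psi\in\mathfrak o[y]$ is monic of degree $n$.
- $R^+=\mathfrak o[y]/(\psi)$, with maximal order $\mathcal O^+$. Thus $R=R^+\otimes\tilde{\mathfrak o}$ for $\mathrm U_n$, and $R=R^+\oplus xR^+$ for $\mathrm{Sp}_{2n}$.

## 2. Stable orbital integral

### 2.1. Measure

Let $\varphi:\mathfrak g\to\mathfrak c\cong\mathbb A^n$ send a matrix to its characteristic polynomial. Give $\mathfrak g(\mathfrak o)$ and $\mathfrak c(\mathfrak o)$ their Haar measures of volume one.

Over $\tilde{\mathfrak o}$ the group $G$ is split. On its diagonal Cartan subalgebra $\mathfrak t$ we have
$$\operatorname{Jac}(\varphi|_{\mathfrak t})=\pm\Pi_G,\qquad \Pi_G:=\text{the product of the positive roots}.\tag{2.1}$$
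For $\mathfrak{gl}_n$ this is the Vandermonde determinant $\prod_{i<j}(t_i-t_j)$. For $\mathfrak{sp}_{2n}$ the chain rule then gives $\prod_i2t_i\prod_{i<j}(t_i^2-t_j^2)$.

In particular, $\varphi$ is a submersion over the separable polynomials. Let $Y\subset\mathfrak g(\mathfrak o)$ be compact and open. By integration along the fibers [Igu, §7.6], the push-forward of the measure on $Y$ has a locally constant density on the separable polynomials. Its value $\mathcal{SO}(\chi;Y)$ is the volume of $Y\cap\varphi^{-1}(\chi)$ for the quotient of the two volume forms. It is positive if and only if this set is non-empty. The integral of [CKL] is
$$\mathcal{SO}_\gamma=\mathcal{SO}(\chi):=\mathcal{SO}(\chi;\mathfrak g(\mathfrak o)).$$
For $\mathfrak{gl}_n$ it is unchanged by $\chi(x)\mapsto\chi(x+a)$ with $a\in\mathfrak o$, because translation preserves both measures.

### 2.2. Comparison of two normalizations

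This subsection serves only to translate the results to the quotient measure.

Let $T$ be the centralizer of $\gamma$. Then $T(F)$ is $(R\otimes F)^\times$ for $\mathrm{GL}_n$, and the kernel of the norm $z\mapsto z\sigma(z)$ on this group otherwise. Let $T_c$ be its maximal compact subgroup. By definition, $\mathcal{SO}_{\gamma,d\mu}$ is the sum of the integrals of $\mathbf 1_{\mathfrak g(\mathfrak o)}$ over the $G(F)$-orbits in $\varphi^{-1}(\chi)$, where $G(\mathfrak o)$ and $T_c$ have volume one. The following is an explicit form of [FLN, Proposition 3.29].

**Proposition 2.1.** *We have $\mathcal{SO}_{\gamma,d\mu}=\tau\cdot\mathcal{SO}_\gamma/\nu(G)$, where*
$$\tau=[\mathcal O:R]\,\nu(\mathcal O)\ \text{ for }\mathrm{GL}_n,\qquad \tau=2^e\,\frac{[\mathcal O:R]\,\nu(\mathcal O)}{[\mathcal O^+:R^+]\,\nu(\mathcal O^+)}\ \text{ otherwise.}$$
*Here the brackets are group indices, and $e$ is the number of primes of $\mathcal O^+$ ramified in $\mathcal O$.*

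*Proof.* Let $\omega_T=\bigwedge dz_i/z_i$ in eigenvalue coordinates. Let $\omega_G$ be the invariant form matching the measure on $\mathfrak g$, so that $G(\mathfrak o)$ has volume $\nu(G)$. Put $\Pi=\Pi_G(\gamma)$. The map $G/T\times\operatorname{Lie}T\to\mathfrak g$ has Jacobian $\pm\Pi^2$. By (2.1), the measure on each orbit in the fiber is therefore $|\Pi\,\omega_G/\omega_T|$. Thus the formula holds with $\tau=\operatorname{vol}(T_c,|\Pi^{-1}\omega_T|)$.

In the coordinates given by the homomorphisms to $\bar F$, the measure on $R\otimes F$ giving $R$ volume one is $|\operatorname{disc}R|^{-1/2}|\bigwedge dz|$. It gives $\mathcal O^\times$ the volume $[\mathcal O:R]\nu(\mathcal O)$. The same holds for $R^+$.

For $\mathrm{GL}_n$ we have $|\operatorname{disc}R|^{1/2}=|\Pi|$, which proves the claim. Otherwise the Vandermonde determinant gives $|\operatorname{disc}R/\operatorname{disc}R^+|^{1/2}=|\Pi|$, and the norm is $(z_i,z_i')_i\mapsto(z_iz_i')_i$. Hence $\tau$ is the volume of $\mathcal O^\times$ divided by that of its image under the norm. This image has index $2^e$ in $(\mathcal O^+)^\times$. ∎

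## 3. Reductions and stratification

### 3.1. Descent

Put $D_G(\chi)=\mathcal{SO}(\chi)/\nu(G)$. We omit the subscript for a general linear group over $\mathfrak o$, $\mathfrak o_K$ or $\tilde{\mathfrak o}$. The next statement is Harish-Chandra's descent (cf. [Kot, §13], [Yun13, §4]). For the geometric measure it is a single change of variables.

**Proposition 3.1.** *Suppose that the polynomial on each left-hand side is separable.*

1. *$D(f_1f_2)=D(f_1)D(f_2)$.*
2. *$D(f)=D(f_K)$ for irreducible $f$, with $f_K$ as in Section 1.2.*
3. *For $G=\mathrm U_n$ or $\mathrm{Sp}_{2n}$, we have $D_G(\chi_1ff^*)=D_{G_1}(\chi_1)D(f)$, where $G_1$ is the group of the same type on a lattice of rank $\deg\chi_1$.*

*Proof.* Consider the following kinds of structure on $L$: in (1), a direct summand of rank $\deg f_1$; in (2), an $\mathfrak o_K$-module structure; in (3), an isotropic direct summand of rank $\deg f$. The group $G(\mathfrak o)$ is transitive on the structures of each kind.

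Let $P$ be the stabilizer of one structure, and let $H$ be its reductive quotient. Thus $H$ is a product of two general linear groups, $\mathrm{GL}_m$ over $\mathfrak o_K$, or the product of $G_1$ and a general linear group over $\tilde{\mathfrak o}$. We have $\nu(P)=\nu(H)$. On $\operatorname{Lie}P$ the map $\varphi$ factors as
$$\operatorname{Lie}P\xrightarrow{\ \varphi_H\ }\mathfrak c_H\xrightarrow{\ \iota\ }\mathfrak c,$$
where $\iota$ is the product or norm of polynomials in the statement. Let $b\in\mathfrak c_H(\mathfrak o)$ be the given point. We must prove $D_G(\iota b)=D_H(b)$.

By (2.1) for $G$ and for $H$, the Jacobian of $\iota$ at $b$ has absolute value $J=|\Pi_G/\Pi_H|\neq0$. For $A\in\operatorname{Lie}P(\mathfrak o)$ above $b$, we also have
$$|\det(\operatorname{ad}A\mid\mathfrak g/\operatorname{Lie}P)|=J.$$
Indeed, in (1) and (3) the roots on this quotient are the negative roots outside $H$. In (2), all roots outside $H$ take unit values, so both sides are $1$.

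Choose a small ball $\Omega$ around $b$ on which $\iota$ is injective and on which these absolute values and both densities are constant. Consider
$$G(\mathfrak o)\times^{P(\mathfrak o)}\varphi_H^{-1}(\Omega)\longrightarrow\varphi^{-1}(\iota\Omega),\qquad (g,A)\mapsto gAg^{-1}.\tag{3.1}$$
This map is bijective, because a matrix $A$ above $\iota(b')$, with $b'\in\Omega$, preserves exactly one structure with invariants $b'$. Writing the components of $b'$ as in the statement, this structure is as follows.

- In (1), it is $\ker f_1(A)$.
- In (2), it comes from the map $\mathfrak o[x]/(f)\to\mathfrak o_K[x]/(f_K)$. This map is an isomorphism, since after tensoring with $\mathfrak o_K$ it is the Chinese remainder map.
- In (3), it is $\ker f(A)$. This is isotropic, since $\langle f^*(A)u,v\rangle=\pm\langle u,f(A)v\rangle$ and $f^*(A)$ is invertible on $\ker f(A)\otimes F$.

The Jacobian of (3.1) has absolute value $J$. The space $G(\mathfrak o)/P(\mathfrak o)$ consists of $\#G(\kappa)/\#P(\kappa)$ balls of volume $q^{-\dim G/P}$, so its volume is $\nu(G)/\nu(H)$. Therefore
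$$J\cdot\frac{\nu(G)}{\nu(H)}\,\mathcal{SO}_H(b)\operatorname{vol}(\Omega)=\mathcal{SO}_G(\iota b)\cdot J\operatorname{vol}(\Omega),$$
which is the claim. ∎

### 3.2. The regular stratum

Let $Y_{\rm reg}$ be the set of $A\in\mathfrak g(\mathfrak o)$ for which $L$ is a cyclic $\tilde{\mathfrak o}[A]$-module. By Nakayama's lemma this condition depends only on $\bar A$. We count such matrices by transporting the form along a cyclic vector, a standard device (cf. [Yun11, §2]).

**Proposition 3.2.** *We have $\mathcal{SO}(\chi;Y_{\rm reg})=\nu(G)/\nu(R)$ for $\mathrm{GL}_n$, and $\mathcal{SO}(\chi;Y_{\rm reg})=\nu(G)\nu(R^+)/\nu(R)$ for $\mathrm U_n$ and $\mathrm{Sp}_{2n}$.*

*Proof.* A subscript $k$ denotes reduction modulo $\pi^k$. We count the pairs $(A,w)$, where $A\in\mathfrak g(\mathfrak o_k)$ has characteristic polynomial $\chi_k$ and $w\in L_k$ is a cyclic vector for $A$. Each regular $A$ occurs in $\#R_k^\times$ pairs.

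A pair is the same as a linear isomorphism $R_k\to L_k$, $a\mapsto a(A)w$, which carries multiplication by $x$ into $\mathfrak g(\mathfrak o_k)$. For $\mathrm{GL}_n$ there are $\#G(\mathfrak o_k)$ of these. In the other cases there are $\#G(\mathfrak o_k)$ for each unimodular hermitian, respectively alternating, form on $R_k$ for which $x$ is skew-adjoint.

The sesquilinear forms for which $x$ is skew-adjoint are $\lambda(\sigma(a)b)$ with $\lambda:R_k\to\tilde{\mathfrak o}_k$ linear. Let $\lambda_0$ be the coefficient of $y^{n-1}$ for $\mathrm U_n$, and of $x^{2n-1}$ for $\mathrm{Sp}_{2n}$. The pairing $\lambda_0(ab)$ is perfect. So $\lambda(a)=\lambda_0(\delta a)$ for a unique $\delta\in R_k$, and the form is unimodular exactly when $\delta$ is a unit.

The form is hermitian exactly when $\lambda\sigma=\sigma\lambda$. It is alternating exactly when $\lambda(R_k^+)=0$, since the elements $\sigma(a)a$ span $R_k^+$. Each condition says that $\delta\in R_k^+$. Hence there are $\#(R_k^+)^\times$ forms.

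The number of regular $A$ is thus $\#G(\mathfrak o_k)/\#R_k^\times$, respectively $\#G(\mathfrak o_k)\,\#(R_k^+)^\times/\#R_k^\times$. Dividing by $q^{k(\dim G-n)}$ gives the density. ∎

### 3.3. The subregular stratum

Let $G=\mathrm{GL}_n$ with $n\ge2$. Let $Y_{\rm sub}$ be the set of $A$ such that $\bar A$ is nilpotent with Jordan blocks of sizes $n-1$ and $1$.

**Proposition 3.3.** *Let $\chi$ be irreducible with $\bar\chi=x^n$. Put $c=1$ if $n\ge3$, and $c=(1+r)^{-1}$ if $n=2$. Then*
$$\mathcal{SO}(\chi;Y_{\rm sub})=\frac{\nu(\mathrm{GL}_n)}{1-r}\cdot c\int_{\mathfrak p}\big(\operatorname{ord}\chi(t)-1\big)\,dt .$$

*Proof.* Let $p(x)=x^{n-1}+\sum_{i=0}^{n-2}p_ix^i$. Border its companion matrix as follows:
$$A=\left(\begin{array}{cccc|c}0&\cdots&0&-p_0&v\\ 1&&&-p_1&0\\ &\ddots&&\vdots&\vdots\\ &&1&-p_{n-2}&0\\ \hline 0&\cdots&0&u&t\end{array}\right),\qquad \det(x-A)=(x-t)\,p(x)-uv.\tag{3.2}$$
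As the parameters range over $\mathfrak p^{n+2}$, these matrices form a set $X+\pi V$. Here $X$ is the matrix with all parameters zero, and $V$ is spanned by $n+2$ matrix units.

*Transversality.* The commutant $\mathfrak z$ of $\bar X$ is $\operatorname{End}_{\kappa[x]}(\kappa[x]/(x^{n-1})\oplus\kappa)$, which has dimension $n+2$. It is the orthogonal complement of $[\mathfrak{gl}_n(\kappa),\bar X]$ for the trace form.

Suppose that $z\in\mathfrak z$ is also orthogonal to $\bar V$. Then row $n-1$ of $z$ vanishes, and $z_{n1}=z_{nn}=0$. The relation $\bar Xz=z\bar X$ says that row $i$ equals row $i+1$ times $\bar X$ for $i\le n-2$, so these rows vanish. It also gives $z_{ni}=0$ for $1<i<n$. Hence $z=0$, and by dimension
$$\mathfrak{gl}_n(\kappa)=[\mathfrak{gl}_n(\kappa),\bar X]\oplus\bar V.$$

*Passage to the slice.* Let $W\subset\mathfrak{gl}_n(\mathfrak o)$ be a direct summand lifting a complement of $\mathfrak z$. Then $(w,s)\mapsto[w,X]+s$ is an isomorphism $W\oplus V\to\mathfrak{gl}_n(\mathfrak o)$. Moreover
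$$(1+\pi w)(X+\pi s)(1+\pi w)^{-1}=X+\pi\big([w,X]+s+\pi\,\varepsilon(w,s)\big),$$
where $\varepsilon$ is a convergent power series with integral coefficients. By Hensel's lemma this is a bijection $W\oplus V\to X+\pi\mathfrak{gl}_n(\mathfrak o)$ preserving Haar probability measures. So the characteristic polynomial has the same distribution on $Y_{\rm sub}$ as on $X+\pi V$. The volume of $Y_{\rm sub}$ is $\nu(\mathrm{GL}_n)/\#\mathfrak z^\times$.

*Integration.* Fix $t\in\mathfrak p$. By division with remainder, $(p,a)\mapsto(x-t)p-a$ is a measure-preserving bijection from $\mathfrak p^{n-1}\times\mathfrak p$ onto the monic polynomials reducing to $x^n$. It takes the value $\chi$ at a point with $a=-\chi(t)$.

The push-forward of $du\,dv$ on $\mathfrak p\times\mathfrak p$ under $(u,v)\mapsto uv$ has, at $a\in\mathfrak p\setminus\{0\}$, the density
$$\int_{1\le\operatorname{ord}u<\operatorname{ord}a}\frac{du}{|u|}=(1-r)(\operatorname{ord}a-1).$$
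Integrating over $t$ gives
$$\mathcal{SO}(\chi;Y_{\rm sub})=\frac{\nu(\mathrm{GL}_n)}{\#\mathfrak z^\times}\,q^{n+2}(1-r)\int_{\mathfrak p}(\operatorname{ord}\chi(t)-1)\,dt.$$
This holds at $\chi$, and not only almost everywhere, because both sides are constant near $\chi$.

For $n\ge3$, the algebra $\mathfrak z$ modulo its radical is $\kappa\times\kappa$, so $\#\mathfrak z^\times=q^{n+2}(1-r)^2$. For $n=2$, we have $\#\mathfrak z^\times=\#\mathrm{GL}_2(\kappa)=q^4(1-r)^2(1+r)$. ∎

### 3.4. The sum of the two strata

**Lemma 3.4.** *Let $\chi\in\mathfrak o[x]$ be monic and irreducible of degree $n\ge2$. Translate $x$ so that $d=\max_{t\in\mathfrak o}\operatorname{ord}\chi(t)$ is attained at $t=0$.*

1. *We have $\operatorname{ord}\chi(t)=\min(n\operatorname{ord}t,\,d)$ for $t\in\mathfrak o$. The coefficient of $x^{n-i}$ in $\chi$ has order at least $id/n$.*
2. *Let $n=2$ or $3$. If $n\mid d$, then $F_\chi$ is unramified and $S=(n-1)d/2$. Otherwise $F_\chi$ is ramified and $S=(n-1)(d-1)/2$.*

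*Proof.* Let $\theta$ be a root. Then $\operatorname{ord}\chi(t)=n\operatorname{ord}(\theta-t)$, which is bounded since $\theta\notin\mathfrak o$. By the ultrametric inequality, a value $k=\operatorname{ord}\chi(a)$ fails to be maximal exactly when $n\mid k$ and $\pi^{-k}\chi(a+\pi^{k/n}x)$ has a root modulo $\pi$. This also shows that $d$ is the invariant defined in [CKL, §7.2].

(1) All roots have order $d/n$. This gives the bound on the coefficients, and the formula when $\operatorname{ord}t\ne d/n$. If $\operatorname{ord}t=d/n$, then $\operatorname{ord}\chi(t)\ge d$, and equality holds by maximality.

(2) If $n\mid d$, then the reduced minimal polynomial of $\theta/\pi^{d/n}$ has no root in $\kappa$, so it is irreducible. If $n\nmid d$, then the elements $\theta^i/\pi^{\lfloor id/n\rfloor}$ for $0\le i<n$ have the orders $0,\frac1n,\dots,\frac{n-1}n$ in some arrangement. In either case these elements form a basis of the maximal order. Hence $S=\sum_{i<n}\lfloor id/n\rfloor$, which has the stated value. ∎

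Suppose that $d\ge1$, so that $\bar\chi=x^n$ and $\nu(R)=1-r$. For $2\le k\le d$, the set of $t$ with $\operatorname{ord}\chi(t)\ge k$ is $\mathfrak p^{\lceil k/n\rceil}$. Propositions 3.2 and 3.3 now give the main formula:
$$\mathcal{SO}(\chi;Y_{\rm reg}\sqcup Y_{\rm sub})=\frac{\nu(\mathrm{GL}_n)}{1-r}\Big(1+c\sum_{k=2}^dr^{\lceil k/n\rceil}\Big)=\nu(\mathrm{GL}_n)\,N(\chi).\tag{3.3}$$

## 4. Application 1: Formulas in $\mathfrak{gl}_2$ and $\mathfrak{gl}_3$

*Proof of Theorem 1.1.* For $\mathfrak{gl}_1$ we have $\mathcal{SO}=1$. The reducible cases therefore follow from Proposition 3.1(1), because
$$\frac{\nu(\mathrm{GL}_2)}{\nu(\mathrm{GL}_1)^2}=1+r,\qquad\frac{\nu(\mathrm{GL}_3)}{\nu(\mathrm{GL}_2)\nu(\mathrm{GL}_1)}=\eta.$$

Let $\chi$ be irreducible and normalized as in Lemma 3.4. If $d=0$, then $\bar\chi$ is irreducible and the whole fiber is regular. Proposition 3.2 gives $1-r$ for $n=2$ and $(1-r)(1-r^2)$ for $n=3$. These are the stated values for $S=0$ in the unramified case. Assume now that $d\ge1$, so that every matrix in the fiber has nilpotent reduction.

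*The case $n=2$.* There are only two nilpotent classes. So (3.3) is the whole integral:
$$\mathcal{SO}(\chi)=(1-r)\Big(1+\sum_{k=1}^dr^{\lceil k/2\rceil}\Big).$$
This equals $1+r-2r^{S+1}$ for $d=2S$, and $(1+r)(1-r^{S+1})$ for $d=2S+1$. Lemma 3.4(2) identifies these as the unramified and ramified cases.

*The case $n=3$.* The only further nilpotent class is zero. The substitution $A=\pi A'$ scales the measure on $\mathfrak{gl}_3$ by $r^9$ and that on $\mathfrak c$ by $r^6$. So this class contributes $r^3\mathcal{SO}(\pi^{-3}\chi(\pi x))$ if $d\ge3$, and nothing otherwise. The rescaled polynomial has invariant $d-3$.

Write $d=3j+i$ with $0\le i\le2$, and put $b_i=3-i+ir$. Then
$$(1-r)\Big(1+\sum_{k=2}^dr^{\lceil k/3\rceil}\Big)=(1-r)^2+3(r-r^{j+1})+i(1-r)r^{j+1}=\eta-b_ir^{j+1}.$$
By induction $\mathcal{SO}(\chi)$ is a function $s_d$ of $d$ alone, and (3.3) gives
$$s_d=(1-r^2)\,\eta\,(\eta-b_ir^{j+1})+r^3s_{d-3}\qquad(d\ge3),$$
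$$s_0=(1-r)(1-r^2),\qquad s_1=(1-r^2)(1-r^3),\qquad s_2=(1+r)s_1.$$
The solution is
$$s_d=(1+r)\eta-b_i\eta\,r^{j+1}+a_ir^{3j+3},\qquad(a_0,a_1,a_2)=(3,\ \eta,\ r\eta).$$
Indeed, this satisfies the recursion since $(1+r)(1-r^3)=(1-r^2)\eta$. For $j=0$ it equals $\eta(1-2r)+3r^3$, $\eta(1-r)(1-r^2)$ and $\eta(1-r^2)^2$, which are $s_0,s_1,s_2$. By Lemma 3.4(2), the values $i=0,1,2$ are the three cases of the theorem. ∎

## 5. Application 2: Lower bound in $\mathfrak{gl}_n$

*Proof of Theorem 1.2.* By Proposition 3.1(1), it suffices to prove that for irreducible $\chi$,
$$D(\chi)\ge N(\chi),\quad\text{with equality exactly when $\chi$ is small.}\tag{5.1}$$
By Proposition 3.1(2) we may assume that $K=F$, so that $m=n$. For $n=1$ both sides are $(1-r)^{-1}$. For $n\ge2$, normalize $\chi$ as in Lemma 3.4; then $d\ge1$. The inequality is (3.3), and equality holds exactly when the fiber lies in $Y_{\rm reg}\sqcup Y_{\rm sub}$.

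For $n=2$ this always holds. For $n=3$ it holds exactly when $d\le2$, by Section 4. If $d=1$, then every $A$ in the fiber has $\operatorname{ord}\det A=1$. So $\bar A$ has rank $n-1$ and is regular.

Finally let $n\ge4$ and $d\ge2$. By Lemma 3.4(1), the last two coefficients of $\chi$ are divisible by $\pi^2$. Consider multiplication by $x$ on the ideal $(\pi,x^2)$ of $R$, with basis $\pi,\pi x,x^2,\dots,x^{n-1}$. Its matrix lies in the fiber, and its reduction has Jordan blocks of sizes $2$ and $n-2$. Hence the inequality is strict. ∎

**Remark 5.1.** Let $Q_i$ be the value of $Q$ for $f_i$, and let $Q_i^{r_i}$ be the order of the residue field of $F[x]/(f_i)$. By Proposition 2.1, Theorem 1.2 is equivalent to
$$\mathcal{SO}_{\gamma,d\mu}\ge q^{S(\gamma)}\prod_i(1-Q_i^{-r_i})\,N(f_i).$$
With $N'$ in place of $N$, the right-hand side is the second bound of [CKL, Theorem 1.6].

## 6. Application 3: The cases $\mathfrak u_n$ and $\mathfrak{sp}_{2n}$

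### 6.1. Lower bound

*Proof of Theorem 1.3.* Proposition 3.1(3) gives $D_G(\chi)=D_{G_0}(\chi_0)\prod_iD(f_i)$. In view of (5.1), we may assume that $\chi=\chi_0$. The inequality is then Proposition 3.2. It remains to show that the fiber lies in $Y_{\rm reg}$ exactly when $R=\mathcal O$.

If $R=\mathcal O$, then $R$ is a product of discrete valuation rings. Every matrix in the fiber then makes $L$ a free $R$-module of rank one.

For the converse, note that $\sigma$ preserves each field factor of $R\otimes F$. Let $\delta^+$ generate the inverse different of $\mathcal O^+$ over $\mathfrak o$. For $\mathrm U_n$, put $\delta=\delta^+$. For $\mathrm{Sp}_{2n}$, write $\mathcal O=\mathcal O^+[\theta]$ and put $\delta=\delta^+/(\theta-\sigma\theta)$.

Then $\delta$ generates the inverse different of $\mathcal O$ over $\tilde{\mathfrak o}$, and $\sigma\delta=\delta$, respectively $-\delta$. Hence $\operatorname{Tr}_{\mathcal O/\tilde{\mathfrak o}}(\delta\,\sigma(a)b)$ is a unimodular hermitian, respectively alternating, form on $\mathcal O$ for which $x$ is skew-adjoint. An isometry $\mathcal O\cong L$ turns $x$ into a point of the fiber. If this point is regular, then $\mathcal O\cong R$ as an $R$-module. Taking endomorphism rings gives $\mathcal O=R$. ∎

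Multiplying the bound by $\tau/\nu(G)$ gives its version for $\mathcal{SO}_{\gamma,d\mu}$.

### 6.2. Closed formula in $\mathfrak u_2$

*Proof of Theorem 1.4.* In an orthonormal basis, multiplication by $\alpha$ identifies $\mathfrak u_2(\mathfrak o)$ with the matrices
$$\begin{pmatrix}b&z\\ \sigma z&t\end{pmatrix},\qquad b,t\in\mathfrak o,\quad z\in\tilde{\mathfrak o}.$$
The characteristic polynomial is $(y-t)(y-b)-z\sigma(z)$. This is (3.2) with a norm in place of $uv$.

The norm is surjective on units. So it maps $\pi^k\tilde{\mathfrak o}^\times$, of volume $r^{2k}(1-r^2)$, uniformly onto $\pi^{2k}\mathfrak o^\times$, of volume $r^{2k}(1-r)$. Its density is thus $1+r$ at elements of even order and $0$ at elements of odd order. The integration step of Proposition 3.3 gives
$$\mathcal{SO}_\gamma=(1+r)\operatorname{vol}\{t\in\mathfrak o:\operatorname{ord}\psi(t)\text{ is even}\}.$$

Apply Lemma 3.4 to the irreducible polynomial $\psi$. Its colength is $S$, since $R=R^+\otimes\tilde{\mathfrak o}$ and $\mathcal O=\mathcal O^+\otimes\tilde{\mathfrak o}$. After a translation, $\operatorname{ord}\psi(t)=\min(2\operatorname{ord}t,d)$. In the unramified case $d$ is even, and the volume is $1$. In the ramified case $d=2S+1$, and the volume is $1-r^{S+1}$.

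Finally, $\nu(\mathrm U_2)=(1+r)(1-r^2)$. The constant $\tau$ of Proposition 2.1 is $q^S(1-r^2)$ in the unramified case and $q^S(1+r)$ in the ramified case. This gives the values of $\mathcal{SO}_{\gamma,d\mu}$. ∎
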